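\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{CorollaryD}{Corollary D}
\newtheorem*{TheoremE}{Theorem E}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sli}{\mathfrak{sl}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
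\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Finite 2-groups with an odd number of real classes]{The structure of finite 2-groups with an odd number of real classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the finite 2-groups with a given odd number $r$ of real conjugacy classes. Modulo a normal subgroup of order bounded in terms of $r$, such a group is a direct product of congruence quotients of groups $S(D)$, where $S(D)$ is the Sylow pro-2 subgroup of the norm one group of a 2-adic division algebra of odd squarefree degree. We also classify the pro-2 groups with an odd number of real irreducible characters. This proves the two-generator conjecture of Jaikin-Zapirain and Tent, and shows that the first two values at which Sangroniz's finiteness conjecture fails are 25 and 109. Finally, we prove that almost all 2-groups of class two have an even number of conjugacy classes.
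\end{abstract}

\maketitle

\section{Introduction}

A conjugacy class of a finite group $G$ is {\bf real} if it is closed under inversion. The number $r(G)$ of real classes is also the number of real-valued irreducible characters, and it has the same parity as the class number $k(G)$. For 2-groups this parity is rarely odd, and it is natural to ask what the exceptions look like.

No 2-group has three real classes. Isaacs, Navarro and Sangroniz \cite{INS} showed that just three 2-groups have five, and Sangroniz and Tent \cite{ST} showed that those with seven have order at most 128. Sangroniz conjectured that each odd $r$ occurs for only finitely many 2-groups. Jaikin-Zapirain and Tent \cite{JT} proved this for $r\le 23$ and disproved it for $r=25$, by means of a division algebra of degree 3 over $\Q_2$. They conjectured that finiteness holds for every odd $r$ among groups with two generators \cite[Conjecture 1]{JT}.

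In this paper we find the structure theorem that replaces Sangroniz's conjecture, for all odd $r$. Let $D$ be a central division algebra of degree $d$ (that is, of dimension $d^2$) over a finite extension $K$ of $\Q_2$. Let $\m$ be the maximal ideal of its ring of integers, and put
$$S_\ell(D)=\{x\in 1+\m^\ell:\ \Nrd(x)=1\},\qquad S(D)=S_1(D).$$
We call $D$ {\bf admissible} if $d$ is odd, squarefree and greater than 1.

\begin{TheoremA}
For every odd $r$ there is a constant $c(r)$ with the following property. If $G$ is a finite 2-group with exactly $r$ real classes, then $G$ has a normal subgroup $N$ of order at most $c(r)$ such that
$$G/N\cong S(D_1)/S_{\ell_1}(D_1)\times\cdots\times S(D_t)/S_{\ell_t}(D_t),$$
where $t\ge 0$ and the $D_i$ are admissible. For given $r$ there are only finitely many possibilities for $(D_1,\dots,D_t)$.
\end{TheoremA}

Conversely, every such product has an odd number of real classes, independent of the $\ell_i$, once all the $\ell_i$ are large. The statement resembles Leedham-Green's description of $p$-groups of given coclass \cite{LG}, with division algebras in place of space groups. It rests on the following classification. For a profinite group $P$ we write $r(P)$ for the number of its continuous real-valued irreducible characters.

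\begin{TheoremB}
Let $P$ be a pro-2 group. Then $r(P)$ is finite and odd if and only if $P$ has a finite normal subgroup $F$ such that $k(F)$ is odd and
$$P/F\cong S(D_1)\times\cdots\times S(D_t)$$
for some $t\ge0$ and some admissible $D_1,\dots,D_t$.
\end{TheoremB}

The squarefree condition comes from the M\"obius function $\mu$ in the next formula.

\begin{TheoremC}
Let $D$ have odd degree $d$ over its centre $K$. Let $n=|K:\Q_2|$, and let $q$ be the order of the residue field of $K$. Then
$$r(S(D))=\sum_{c\mid d}\ \sum_{m\mid c}\mu(d/c)\,\frac{q^d-1}{q^m-1}\,2^{n(c-1)}.$$
In particular $r(S(D))\equiv\mu(d)\pmod 2$.
\end{TheoremC}

For $K=\Q_2$ and $d=3$ this is the number 25 of \cite{JT}. Self-dual representations of $D^*$, for $d$ odd, were studied by Bushnell and Henniart \cite{BH}; we shall not need their results.

\begin{CorollaryD}
Let $r$ be odd.
\begin{enumerate}
\item Only finitely many finite 2-groups with two generators have exactly $r$ real classes.
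\item If $r<109$ and $r\neq25$, then only finitely many finite 2-groups have exactly $r$ real classes. Infinitely many have exactly 109.
\end{enumerate}
\end{CorollaryD}

Sangroniz's conjecture was prompted by the observation that most small 2-groups have even class number. Our last result confirms this asymptotically in class two.

\begin{TheoremE}
Among the isomorphism types of groups of order $2^n$ and nilpotency class at most two, the proportion with odd class number is $O(2^{-2n/9})$.
\end{TheoremE}

Su and Xia \cite{SX} have recently announced that almost all finite groups are 2-groups of class two. Granting this, Theorem E shows that almost all finite groups have an even number of conjugacy classes. We make no other use of \cite{SX}.

We now outline the proofs. From \cite{JT} we take the passage to 2-adic analytic groups, the idea of descending to centralizers of involutions, and the use of Kneser's classification of anisotropic groups. Our main new tool is the formula
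$$r(P)=\int_P|\det(1+\Ad g)|_2^{-1}\,dg,$$
valid for torsion-free $P$ with $r(P)$ finite. We obtain it from the Jacobian of the squaring map. It leads to Theorem C, and it shows that the parity of $r$ is multiplicative in extensions with torsion-free quotient. This reduces Theorem B to semi-simple Lie algebras, where Cartan's list of involutions finishes the argument. To return to finite groups we prove a rigidity theorem: a finite 2-group which agrees to great depth with a semi-simple analytic group is a quotient of it, up to a bounded kernel. The proof of Theorem E is independent of the rest.

\section{Preliminaries}

Subgroups of profinite groups are closed and homomorphisms are continuous. Haar measures have total mass 1. We use \cite{DDMS} for powerful, uniform and 2-adic analytic groups. The Lie algebra of a pro-2 group of finite rank is taken over $\Q_2$, and $\Ad$ is the adjoint representation. We put $\Phi_0(G)=G$ and $\Phi_{i+1}(G)=\Phi(\Phi_i(G))$.

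As in \cite{JT}, a pro-2 group $P$ is {\bf $\R$-finite} if $r(P)<\infty$. We call it {\bf odd} if $r(P)$ is finite and odd. Quotients of $\R$-finite groups are clearly $\R$-finite. The next lemma collects \cite[Lemmas 2.7 and 4.2, Proposition 4.5 and Corollary 4.6]{JT}; its first part relies on \cite{ST}.

\begin{Lemma}\label{known}
\begin{enumerate}
\item There are functions $\rho$ and $\kappa$ such that a finite 2-group $G$ with $r(G)=r$ has rank at most $\rho(r)$, and all its real irreducible characters are trivial on $\Phi_{\kappa(r)}(G)$.
\item An $\R$-finite pro-2 group has finite rank, and its subgroups are $\R$-finite. Its torsion elements form a finite normal subgroup, which contains every element conjugate to its inverse.
\item A pro-2 group $P$ of finite rank is $\R$-finite if and only if no $\Ad g$ with $g\in P$ has the eigenvalue $-1$.
\end{enumerate}
\end{Lemma}

We say that finite 2-groups $G_j$ {\bf converge} to a finitely generated pro-2 group $P$ if there are $k_j\to\infty$ with $G_j/\Phi_{k_j}(G_j)\cong P/\Phi_{k_j}(P)$. The following is a form of \cite[Theorem 9.1]{JT}.

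\begin{Lemma}\label{limit}
Every sequence of finite 2-groups $G_j$ with $r(G_j)=r$ has a subsequence converging to a pro-2 group $P$ with $r(P)=r$. Consequently, infinitely many finite 2-groups have exactly $r$ real classes if and only if $r(P)=r$ for some infinite pro-2 group $P$.
\end{Lemma}

\begin{proof}
The ranks are bounded, so for each $k$ the groups $G_j/\Phi_k(G_j)$ have finitely many isomorphism types. Along a diagonal subsequence each of them is eventually constant, and we let $P$ be the inverse limit of the resulting groups. By Lemma \ref{known}(1), $r(P/\Phi_k(P))=r$ for all $k\ge\kappa(r)$, so $r(P)=r$. If $P$ is finite then $G_j\cong P$ for large $j$. Conversely, if $P$ is infinite and $r(P)=r$, then $r(P/\Phi_k(P))=r$ for all large $k$.
\end{proof}

\section{Square roots in $\R$-finite pro-2 groups}

Let $P$ be an $\R$-finite pro-2 group with Lie algebra $\g$. By Lemma \ref{known}(3),
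$$w_P(g)=|\det(1+\Ad g)|_2^{-1}$$
is a locally constant class function on $P$. Since $|\det\Ad g|_2=1$, we have $w_P(g^{-1})=w_P(g)$. Let $\nu(\chi)=\int_P\chi(u^2)\,du$ denote the Frobenius--Schur indicator.

\begin{Proposition}\label{integral}
Put $\Theta(g)=\sum_{u^2=g}w_P(u)$ for $g\in P$. Then $\Theta=\sum_\chi\nu(\chi)\chi$, where $\chi$ runs over the irreducible characters of $P$. Let $F$ be the torsion subgroup of $P$ and $U=P/F$. Then
\begin{equation}\label{general}
r(P)=\int_Uw_U(u)f(u)\,du,
\end{equation}
where $f(u)$ is the number of conjugacy classes $C$ of $F$ with $C^u=C^{-1}$. In particular, if $P$ is torsion-free then $r(P)=\int_Pw_P(g)\,dg$.
\end{Proposition}

\begin{proof}
Identify all tangent spaces with $\g$ by left translation. The differential of the squaring map at $u$ is then $1+\Ad u^{-1}$. So this map is a local analytic isomorphism, with finite fibres, which multiplies the measure near $u$ by $w_P(u)^{-1}$. Hence $\Theta$ is the density of the image of Haar measure under squaring, and it is a locally constant class function. Its Fourier coefficients are $\int\Theta\bar\chi=\int\bar\chi(u^2)\,du=\nu(\chi)$. This proves the first assertion, and gives
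$$r(P)=\int_P\Theta(g)^2\,dg=\int_P\Theta(y^2)\,dy.$$

Now $(yx)^2=y^2$ if and only if $x^y=x^{-1}$. In that case $x\in F$, and $w_P(yx)=w_U(yF)$ because $F$ acts trivially on $\g$. Thus
$$\Theta(y^2)=w_U(yF)\,|\{x\in F:\ x^y=x^{-1}\}|.$$
An element $x$ of a class $C$ of $F$ is inverted by exactly $|C_F(x)|$ elements of the coset $u=yF$ if $C^u=C^{-1}$, and by none otherwise. Averaging over the coset gives (\ref{general}).
\end{proof}

The next result is a version of \cite[Theorem 6.1]{JT}. The integral formula gives it a short proof, by the change of variables familiar from Weyl's integration formula.

\begin{Proposition}\label{descent}
Let $P$ be a torsion-free $\R$-finite subgroup of index 2 in a pro-2 group $Q$. Then the involutions of $Q$ form finitely many $P$-classes, and
$$r(P)\equiv\sum_a r(C_P(a))\pmod 2,$$
where $a$ runs over representatives of these classes.
\end{Proposition}

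\begin{proof}
Let $\Theta$ be as above, give the coset $Q\setminus P$ mass 1, and put
$$I=\int_{Q\setminus P}\Theta(x^2)\,dx .$$
For an irreducible character $\psi$ of $P$ we have $\int_{Q\setminus P}\psi(x^2)\,dx=\nu(\psi^Q)-\nu(\psi)$. Let $\psi$ be real. If it is $Q$-invariant, then $\psi^Q$ is the sum of two extensions of $\psi$, so $\nu(\psi^Q)$ is even. Otherwise $\psi^Q$ is real and irreducible, so $\nu(\psi^Q)$ is odd. The characters of the second kind come in pairs. Therefore $I\equiv r(P)\pmod 2$.

Square roots in $P$ are unique, because $P$ has no non-trivial real element. So $\Theta(x^2)=w_P(y)$ if $x^2=y^2$ with $y\in P$, and $\Theta(x^2)=0$ if there is no such $y$. In the first case write $x=ya$. Then $a^y=a^{-1}$, so $a^2$ is a real element of $P$. Hence $a$ is an involution and $y\in C_P(a)$. Conversely, every such pair $(y,a)$ satisfies $(ya)^2=y^2$. It follows that the support of the integrand is the disjoint union, over the classes of involutions, of the sets
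$$X_a=\{g\,ya\,g^{-1}:\ g\in P,\ y\in C_P(a)\}.$$

Fix $a$, and put $C=C_P(a)$, with Lie algebra $\fc$. Choose an analytic section $\tau:P/C\to P$. The map
$$P/C\times C\to X_a,\qquad (z,y)\mapsto\tau(z)\,ya\,\tau(z)^{-1},$$
is bijective. Up to the factor $\Ad\tau(z)$, its differential is $(Z,Y)\mapsto(\Ad(ya)^{-1}-1)Z+Y$, where $Y\in\fc$ and $Z$ lies in a complement of $\fc$. The map $(z,y)\mapsto\tau(z)y$ preserves measure and has differential $(Z,Y)\mapsto\Ad(y^{-1})Z+Y$. Since $a$ acts as $-1$ on $\g/\fc$, a comparison shows that the first map has Jacobian
$$|\det(1+\Ad y^{-1}\mid\g/\fc)|_2=w_C(y)/w_P(y).$$
So $X_a$ is open, and its contribution to $I$ is $\int_Cw_C(y)\,dy=r(C)\ge1$. Both assertions follow.
\end{proof}

\begin{Lemma}\label{proper}
If $U$ is torsion-free and $\R$-finite, then $r(T)$ is even for every proper open subgroup $T$ of $U$.
\end{Lemma}

\begin{proof}
Apply Proposition \ref{descent} to a subgroup of $U$ containing $T$ with index 2.
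\end{proof}

\begin{Proposition}\label{mult}
Let $P$ be $\R$-finite, and let $N$ be a normal subgroup such that $U=P/N$ is torsion-free. Then $r(P)\equiv r(N)\,r(U)\pmod 2$.
\end{Proposition}

\begin{proof}
Choose a normal subgroup of $P$ which is open in $N$ and lies in the kernels of all real irreducible characters of $P$ and of $N$. Factoring it out, we may assume that $N$ is finite, so that (\ref{general}) applies with $F=N$.

Consider the contribution to (\ref{general}) of the $U$-orbit of a class $C$ of $N$. It is zero unless the orbit contains $C^{-1}$. Suppose that it does, and let $T$ and $T^*$ be the stabilizers of $C$ and of $\{C,C^{-1}\}$. If $C=C^{-1}$, the contribution is $|U:T|\int_Tw_U=r(T)$. Otherwise it is
$$|U:T|\int_{T^*\setminus T}w_U=2r(T^*)-r(T).$$
By Lemma \ref{proper} it is even unless $T=U$. So $r(P)$ is congruent to $r(U)$ times the number of $U$-invariant real classes of $N$. As $U$ is a pro-2 group, that number is congruent to $r(N)$.
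\end{proof}

\section{Real characters of $S(D)$}

In this section we prove Theorem C, and we keep its notation. Basic facts on $D$ can be found in \cite[\S1.4]{PR}. Let $\OO$ be the ring of integers of $D$, and $v$ the valuation with $v(D^*)=\Z$. Put $h=v(2)$, so that $2\OO=\m^h$, $d\mid h$ and $q^h=2^{nd}$. The group $D^*$ contains a cyclic subgroup $\TT$ of order $q^d-1$ and an element $\pi$ such that $v(\pi)=1$, $\pi^d\in K$, and conjugation by $\pi$ generates the Galois group of the unramified extension $K(\TT)/K$ of degree $d$.

We call the elements of $\TT\langle\pi\rangle$ {\bf monomials}. Every non-zero $x\in D$ lies in $c(1+\m)$ for a unique monomial $c$. The image of $\TT\langle\pi\rangle$ in $D^*/K^*$ has odd order $d(q^d-1)/(q-1)$.

Write $S=S(D)$. Its Lie algebra is the algebra $\sli_1(D)$ of elements of reduced trace zero. As $d$ is odd, $1+\m=(1+\m\cap K)\times S$. Also $\Nrd(-1)=-1$, so $S$ is torsion-free. Thus $S$ maps isomorphically onto a normal subgroup of odd index in $D^*/K^*$.

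\begin{Lemma}\label{orbits}
The group $S$ is $\R$-finite, and $2^nr(S)$ is the number of orbits of $1+\m$ on $\OO/2\OO$ under conjugation.
\end{Lemma}

\begin{proof}
Let $g\in S$ and $0\ne x\in D$. We claim that $v(x+gxg^{-1})\le v(2x)$. Otherwise $gxg^{-1}=-x(1+\epsilon)$ with $v(\epsilon)>h$. Taking reduced norms gives $\Nrd(1+\epsilon)=-1$. This is impossible, since $v(\Nrd(1+\epsilon)-1)\ge v(\epsilon)>v(2)$.

So $T=1+\Ad g$ is bijective on $D$, and $2\OO\subseteq T\OO\subseteq\OO$. In particular $S$ is $\R$-finite. Since $D=K\oplus\sli_1(D)$, we have $|\OO:T\OO|=2^nw_S(g)$. This index is the order of the cokernel of $T$ on $\OO/2\OO$, and hence of its kernel there, which is the set of fixed points of $g$. Now apply Proposition \ref{integral} and the orbit counting lemma.
\end{proof}

A {\bf commuting sequence} is a sequence $(c_0,\dots,c_{h-1})$ of pairwise commuting elements with $c_i\in\TT\pi^i\cup\{0\}$. The following normal form is of the kind used by Howe \cite{Ho} and Corwin \cite{Co} for tame division algebras.

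\begin{Lemma}\label{normalform}
Every orbit of $1+\m$ on $\OO/2\OO$ contains $c_0+\dots+c_{h-1}$ for exactly one commuting sequence.
\end{Lemma}

\begin{proof}
We show by induction on $i$ that each $x\in\OO$ is conjugate under $1+\m$ to $c_0+\dots+c_{i-1}+y$, where $y\in\m^i$ and all the terms commute. Assume this for $i$. If $y\in\m^{i+1}$, take $c_i=0$. Otherwise let $c_i$ be the monomial with $y\in c_i(1+\m)$, and let $E$ be the centralizer in $D$ of $c_0,\dots,c_{i-1}$. Conjugation by a monomial permutes the monomials, so $c_i\in E$. Hence $y\in c_iU$, where $U=1+\m\cap E$.

Choose an odd $k$ with $c_i^k\in K$. Then $\langle c_i\rangle U/\langle c_i^k\rangle$ is an extension of the pro-2 group $U$ by a cyclic group of odd order. By the Schur--Zassenhaus theorem, the odd part of $y$ in this group is $U$-conjugate to $c_i$. After conjugating by an element of $U$, we may therefore assume that $[y,c_i]\in U\cap\langle c_i^k\rangle=1$. Replacing $y$ by $y-c_i$ completes the induction.

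Suppose that two commuting sequences $(c_j)$ and $(c'_j)$ give the same orbit, and that they first differ at $i$. Put $z=\sum_{j<i}c_j$. For some $u\in1+\m$ we have $(z+c_i)u\equiv u(z+c_i')$ modulo $\m^{i+1}$, and so
$$zu-uz\equiv c_i'-c_i\pmod{\m^{i+1}}.$$
Average this over the group of automorphisms of $D$ induced by the non-zero $c_j$ with $j<i$. This group has odd order, so averaging preserves $\m^{i+1}$. The right side is unchanged. The left side becomes zero, because the average of $u$ commutes with $z$. Hence $c_i=c_i'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
The {\bf type} of a commuting sequence is the greatest common divisor of $d$ and the indices $i$ with $c_i\ne0$. For $m\mid d$, let $\TT_m\le\TT$ be the subgroup of order $q^m-1$. It is the centralizer in $\TT$ of any monomial of valuation $m$.

If a sequence has type $m$, then its non-zero terms and $\pi^d$ generate an abelian group $A$ with $v(A)=m\Z$. Choose $t\in A$ with $v(t)=m$. Then $A\le\TT_m\langle t\rangle$, and the coset $\TT_mt$ is determined by the sequence. There are $(q^d-1)/(q^m-1)$ cosets of $\TT_m$ in $\TT\pi^m$, and for each of them the group $\TT_m\langle t\rangle$ is abelian and contains $\pi^d$.

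Fix such a coset, and let $m\mid m'\mid d$. The number of sequences with terms in $\TT_m\langle t\rangle\cup\{0\}$ and type divisible by $m'$ is $q^{mh/m'}=2^{ndm/m'}$. We apply M\"obius inversion and put $c=dm/m'$. The number of commuting sequences of type $m$ is then
\begin{equation}\label{typem}
\frac{q^d-1}{q^m-1}\sum_{m\mid c\mid d}\mu(d/c)\,2^{nc}.
\end{equation}
Summing over $m$ and using Lemmas \ref{orbits} and \ref{normalform} gives the formula. All its terms are even, except possibly the one with $c=m=1$, which is congruent to $\mu(d)$.
\end{proof}

The term $m=d$ of (\ref{typem}) shows that
\begin{equation}\label{lower}
r(S(D))\ge2^{n(d-1)} .
\end{equation}
For $d$ prime the formula reads
\begin{equation}\label{prime}
r(S(D))=2^{n(d-1)}+\frac{q^d-1}{q-1}\big(2^{n(d-1)}-1\big).
\end{equation}

\section{Proof of Theorem B}

Let $\mathcal L$ be the class of finite direct sums, possibly empty, of Lie $\Q_2$-algebras $\sli_1(D)$, where $D$ has odd degree greater than 1. Each $\sli_1(D)$ is simple, and its centroid is the centre of $D$. We need three known facts.

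\begin{enumerate}
\item[(a)] Let $\g$ be a semi-simple Lie $\Q_2$-algebra whose simple ideals are all isomorphic. Every pro-2 subgroup of $\Aut(\g)$ lies in a maximal one, and the maximal ones are conjugate \cite[Lemma III.16]{KLP}. If they are torsion-free, then $\g\cong\sli_1(D)$ for a division algebra $D$ \cite[Theorem 7.1]{JT}.
\item[(b)] If $D$ has centre $K$ and degree greater than 1, then $\Aut_K(\sli_1(D))=D^*/K^*$. This follows from \cite[Proposition 8.1]{JT} and the Skolem--Noether theorem.
\item[(c)] Over an algebraically closed field of characteristic 0, the fixed algebra of an involution of a simple Lie algebra is not a direct sum of algebras $\sli_d$ with $d$ odd.
\end{enumerate}

Fact (c) is read off from Cartan's classification \cite[Chapter X]{He}. For the classical algebras, a semi-simple fixed algebra is a non-zero sum of orthogonal or symplectic algebras. For the exceptional ones it has type $A_1A_1$ (in $G_2$); $B_4$ or $C_3A_1$ (in $F_4$); $C_4$, $F_4$ or $A_5A_1$ (in $E_6$); $A_7$ or $D_6A_1$ (in $E_7$); $D_8$ or $E_7A_1$ (in $E_8$). No factor of type $A_{2k}$ occurs.

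If $P$ is torsion-free and its Lie algebra $\g$ is semi-simple, then $\ker\Ad$ is finite and hence trivial. We then regard $P$ as an open subgroup of $\Aut(\g)$.

\begin{Proposition}\label{lie}
The Lie algebra $\g$ of a torsion-free odd pro-2 group $P$ lies in $\mathcal L$.
\end{Proposition}

\begin{proof}
We use induction on $\dim\g$, and assume that $\g\ne0$.

Suppose that $\g$ has a $P$-invariant ideal $\fn\ne0,\g$. There is a normal subgroup $N$ with Lie algebra $\fn$ such that $P/N$ has no non-trivial finite normal subgroup. By Lemma \ref{known}(2), $P/N$ is torsion-free. By Proposition \ref{mult}, both $N$ and $P/N$ are odd. So $\fn$ and $\g/\fn$ lie in $\mathcal L$. Then $\g$ is semi-simple and isomorphic to their direct sum.

We may now assume that there is no such ideal. Then $\g$ is abelian, or it is semi-simple with isomorphic simple ideals. If $\g$ is abelian, then $\Ad(P)$ is a finite 2-group with no eigenvalue $-1$, so it is trivial. Proposition \ref{integral} then gives $r(P)=2^{\dim\g}$, which is even. So $\g$ is semi-simple.

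If $P$ is a maximal pro-2 subgroup of $\Aut(\g)$, then $\g\cong\sli_1(D)$ by (a), and $\Aut(\g)$ has no involutions. The degree $d$ of $D$ is odd, since otherwise $\pi^{d/2}$ would induce an involution. Thus $\g\in\mathcal L$.

Otherwise $P$ has index 2 in a subgroup of $\Aut(\g)$. By Proposition \ref{descent}, $C_P(a)$ is odd for some involution $a$ of $\g$. Its Lie algebra is the fixed algebra $\g^a$, which lies in $\mathcal L$ by induction. Let $\fa$ be a simple ideal of $\g$, with centroid $K$. If $a$ moves $\fa$, or acts trivially on it, then $\fa$ is isomorphic to an ideal of $\g^a$, so $\fa\in\mathcal L$.

In the remaining case $a$ induces an involution of $\fa$, and $\fa^a\in\mathcal L$. By (c), $a$ is not $K$-linear on $\fa$. So it acts on $K$ with a fixed field $K_0$ of index 2, and $\fa=K\otimes_{K_0}\fa^a$. Then $\fa^a$ is absolutely simple over $K_0$. Hence $\fa^a\cong\sli_1(D_0)$, where $D_0$ has odd degree and centre $K_0$. As $|K:K_0|=2$, the algebra $K\otimes_{K_0}D_0$ is a division algebra of the same degree. Therefore $\fa\in\mathcal L$ in this case too.
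\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $P$ has the stated form. By Lemmas \ref{orbits} and \ref{known}(3) it is $\R$-finite. By Proposition \ref{mult} and Theorem C it is odd.

Conversely, let $P$ be odd, with torsion subgroup $F$. By Proposition \ref{mult}, both $F$ and $P/F$ are odd, so we may assume that $F=1$. By Proposition \ref{lie}, $\g=\bigoplus_i\sli_1(D_i)$, where $D_i$ has odd degree $d_i>1$ and centre $K_i$.

We claim that $P$ acts trivially on the centroid $\prod_iK_i$ of $\g$. If not, some $g\in P$ induces an involution on it, and $g(z)=-z$ for some non-zero $z$ in the centroid. The ideal $\fb=z\g$ is $g$-invariant, and $z$ is invertible on $\fb$ and anticommutes with $g$. If $g$ has finite order on $\fb$, then some power of $g$ is an involution on $\fb$ and has the eigenvalue $-1$. If $g$ has infinite order on $\fb$, then the logarithm of a suitable power of $g$ is a non-zero derivation of $\fb$ commuting with $g$. It equals $\operatorname{ad}X$ for a unique $X\in\fb$, so $g(X)=X$ and $g(zX)=-zX\ne0$. Both cases contradict Lemma \ref{known}(3).

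By (b), $P\le\prod_iD_i^*/K_i^*$. In this group $\Sigma=\prod_iS(D_i)$ is normal of odd index, so $P$ is an open subgroup of $\Sigma$. As $\Sigma$ is torsion-free and $\R$-finite, Lemma \ref{proper} forces $P=\Sigma$. Finally $r(P)=\prod_ir(S(D_i))$, so every $d_i$ is squarefree by Theorem C.
\end{proof}

\section{Finite groups close to a semi-simple pro-2 group}

Finite groups converging to $P$ need not be quotients of $P$. We show that in the semi-simple case the discrepancy is bounded. We shall use the following facts.

\begin{enumerate}
\item[(d)] For each $\rho$ there is $t$ such that $\Phi_t(G)$ is powerful whenever $G$ is a pro-2 group of rank at most $\rho$ \cite[Propositions 2.12 and 3.9]{DDMS}. Consequently, for $i\ge t$, the group $\Phi_{i+e}(G)$ consists of the $2^e$th powers of the elements of $\Phi_i(G)$.
\item[(e)] Let $m\ge2$, and let $B$ be maximal among the abelian normal subgroups of exponent dividing $2^m$ in a finite 2-group $G$. Then $B$ contains every element of $C_G(B)$ of order dividing $2^m$ (Alperin \cite{Al}).
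\item[(f)] A normal subgroup $B$ of a finite 2-group $G$ is centralized by $\Phi_i(G)$ once $i$ is large in terms of $|B|$. Indeed, $|G:C_G(B)|\le|B|!$.
\end{enumerate}

\begin{Theorem}\label{rigid}
Let $P$ be a pro-2 group of finite rank with semi-simple Lie algebra. Let $G_j$ be finite 2-groups of rank at most $\rho$ which converge to $P$. Then there are integers $i_j\to\infty$ and normal subgroups $K_j\unlhd G_j$ of bounded order such that $G_j/K_j\cong P/M_j$ with $M_j\le\Phi_{i_j}(P)$.
\end{Theorem}

\begin{proof}
Fix $t$ such that $\Phi_t(P)$ is uniform and all the $\Phi_t(G_j)$ are powerful. Let $k_j$ be as in the definition of convergence, and put $i_j=\lfloor k_j/2\rfloor$. Consider the normal subgroups $K$ of $G_j$ such that $K\le\Phi_{i_j}(G_j)$ and $G_j/K$ is a quotient of $P$. The group $\Phi_{i_j}(G_j)$ is one of them. Let $K_j$ be one of least order, and fix an epimorphism $P\to G_j/K_j$, with kernel $M_j$. Then $P/M_j\Phi_{i_j}(P)\cong G_j/\Phi_{i_j}(G_j)$ has the same order as $P/\Phi_{i_j}(P)$, so $M_j\le\Phi_{i_j}(P)$.

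Suppose that the orders $|K_j|$ are unbounded. Passing to a subsequence, we may assume that they tend to infinity.

\smallskip
\noindent{\it Step 1: a uniform bound for the obstructions.}
Fix $c\ge1$. For large $j$, the group $A_{j,c}=K_j/\Phi_c(K_j)$ has order between $2^c$ and $2^{c\rho}$, and it is abelian by (f). Pulling back $G_j/\Phi_c(K_j)$ along $P\to G_j/K_j$ gives an extension $E_{j,c}$ of $P$ by $A_{j,c}$, with class $\alpha_{j,c}\in H^2(P,A_{j,c})$.

Since $P$ is finitely presented, it has only finitely many extensions by modules of bounded order, up to isomorphism. Along a diagonal subsequence we may therefore assume that, for each $c$, the extension $E_{j,c}$ is isomorphic to a fixed extension $E_c$ for all large $j$. The $E_c$ form an inverse system of surjections over $P$. Its limit $E$ is an extension of $P$ by an abelian pro-2 group $V$ of rank at most $\rho$.

By Levi's theorem, the Lie algebra of $E$ has a subalgebra mapping isomorphically onto that of $P$. A torsion-free subgroup of $E$ with this Lie algebra meets $V$ trivially, and maps onto an open subgroup of $P$, of index $2^e$ say. Every $E_c$ splits over this open subgroup. By restriction and corestriction,
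\begin{equation}\label{killed}
2^e\alpha_{j,c}=0\quad\text{for each $c$ and all $j$ large in terms of $c$.}
\end{equation}
The point is that $e$ does not depend on $c$.

\smallskip
\noindent{\it Step 2: a larger quotient.}
Fix $c>e\rho+1$, take $j$ large, and drop it from the notation. Put $\bar G=G/\Phi_c(K)$ and $A=K/\Phi_c(K)$. Let $B_1$ be maximal among the abelian normal subgroups of $\bar G$ of exponent dividing $2^{c+e}$. Then $|B_1|\le2^{(c+e)\rho}$, so $\Phi_{i-e}(\bar G)$ centralizes $B_1$ by (f). By (e), the abelian normal subgroup $B=B_1\cap\Phi_{i-e}(\bar G)$ contains all elements of $\Phi_{i-e}(\bar G)$ of order dividing $2^{c+e}$. Since $A\le\Phi_i(\bar G)$ has exponent dividing $2^c$, it follows from (d) that $A\le B^{2^e}$.

Let $B_0=\{b\in B:\ b^{2^e}=1\}$. Under the isomorphism of $P$-modules $B/B_0\cong B^{2^e}$, the natural map $A\to B/B_0$ becomes the $2^e$th power map of $A$ followed by the inclusion $A\le B^{2^e}$. By (\ref{killed}), the image of $\alpha_{j,c}$ in $H^2(P,B/B_0)$ is zero. This image is the obstruction to lifting $P\to\bar G/B$ to $\bar G/B_0$. So a lift exists, and it is surjective because $B\le\Phi(\bar G)$.

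Let $K^*$ be the preimage of $B_0$ in $G$. Then $G/K^*$ is a quotient of $P$, and
$$|K^*|\le2^{e\rho}|\Phi_c(K)|\le2^{e\rho-c}|K|<|K|.$$
If $x\in K^*$, then $x\in\Phi_t(G)$ and $x^{2^e}\in\Phi_c(K)\le\Phi_{i+e}(G)$. Now $G/\Phi_{i+e}(G)\cong P/\Phi_{i+e}(P)$, because $i+e\le k$. As $\Phi_t(P)$ is uniform, we conclude that $x\in\Phi_i(G)$. Thus $K^*\le\Phi_i(G)$, contrary to the minimality of $K$.
\end{proof}

\section{Proof of Theorem A and Corollary D}

We first record that small normal subgroups of $\prod_iS(D_i)$ are close to products of congruence subgroups. This is a standard property, related to finite obliquity \cite{KLP}.

\begin{Lemma}\label{congruence}
Let $\Sigma=\prod_iS(D_i)$ with the $D_i$ admissible. Every sufficiently small open normal subgroup $M$ of $\Sigma$ lies in a group $\prod_iS_{\ell_i}(D_i)$, with index bounded in terms of $\Sigma$.
\end{Lemma}

\begin{proof}
Consider one factor $S=S(D)$. For large $b$, the group $W=S_b(D)$ is uniform and $W^{2^\ell}=S_{b+\ell h}(D)$. Let $L=\log W$. For $X\in L\setminus2L$, let $[X,S]$ be the $\Z_2$-span of the elements $X^g-X$ with $g\in S$. It is non-zero and $S$-invariant, so it contains $2^cL$ for some $c$, because $\sli_1(D)$ is simple. By Nakayama's lemma the same $c$ works on $X+2^{c+1}L$. By compactness one $c$ works for all $X$.

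Let $H\unlhd S$ lie in $W^{2^\ell}$ but not in $W^{2^{\ell+1}}$, where $\ell>c$. The $S$-modules $W^{2^\ell}/W^{2^{\ell+c+1}}$ and $L/2^{c+1}L$ are isomorphic \cite[Lemma 4.3]{JT}. Hence $[H,S]\,W^{2^{\ell+c+1}}\ge W^{2^{\ell+c}}$. Since $W^{2^{\ell+c+1}}=\Phi(W^{2^{\ell+c}})$, we get $[H,S]\ge W^{2^{\ell+c}}$.

Apply this to the projections $H_i$ of $M$, and note that $\prod_i[H_i,S(D_i)]\le M\le\prod_iH_i$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We prove the theorem with the additional requirement that $\prod_ir(S(D_i))\le r$. By (\ref{lower}) this bounds $t$, the degrees of the $D_i$, and the degrees of their centres over $\Q_2$. So it leaves finitely many possibilities for $(D_1,\dots,D_t)$.

If no constant $c(r)$ works, there are groups $G_j$ with $r(G_j)=r$ in which no normal subgroup of order at most $j$ has a quotient of the required form. By Lemma \ref{limit} we may assume that they converge to a pro-2 group $P$ with $r(P)=r$. By Theorem B, $P/F=\Sigma=\prod_iS(D_i)$ with $F$ finite and the $D_i$ admissible, and $r(\Sigma)\le r$.

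The ranks of the $G_j$ are bounded, so Theorem \ref{rigid} applies. It shows that $\Sigma/(M_jF/F)$ is a quotient of $G_j$ by a normal subgroup of bounded order, where $M_jF/F\le\Phi_{i_j}(\Sigma)$. By Lemma \ref{congruence}, for large $j$ the same is true of some product $\prod_iS(D_i)/S_{\ell_i}(D_i)$. This contradicts the choice of the $G_j$.
\end{proof}

\begin{proof}[Proof of Corollary D]
(1) If $r(G)=r$ and $|G|>c(r)$, then by Theorem A the group $G$ maps onto $S(D)/S_2(D)$ for some admissible $D$. This quotient is isomorphic to $\m/\m^2$, an elementary abelian group of order $q^d\ge8$. So $G$ needs at least three generators.

(2) By Lemma \ref{limit}, we must show that an infinite odd pro-2 group $P$ has $r(P)=25$ or $r(P)\ge109$, and that 109 occurs. Write $U=P/F=\prod_{i=1}^tS(D_i)$ as in Theorem B. By (\ref{lower}) and (\ref{prime}), an admissible $D$ has $r(S(D))\ge121$ unless $K=\Q_2$ and $d=3$, when $r(S(D))=25$. So we may assume that $U=S(D)$ with $K=\Q_2$ and $d=3$, and that $F\ne1$.

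Let $u\in U\setminus S_2(D)$. Then $u-1$ is a uniformizer of a tamely ramified cubic extension of $\Q_2$. So its conjugates satisfy $|u_i-u_j|_2=2^{-1/3}$ for $i\neq j$. The eigenvalues of $\Ad u$ on $\sli_1(D)$ are $1,1$ and the six ratios $u_i/u_j$. It follows that $w_U(u)=2^2\cdot2^{6/3}=16$. Also $[U,U]=S_2(D)$ by \cite[Theorem 1.9]{PR}. Therefore every subgroup $T$ of index 2 in $U$ contains $S_2(D)$, and
\begin{equation}\label{mass}
\int_{U\setminus T}w_U=8,\qquad\int_Tw_U=17 .
\end{equation}

Now consider the function $f$ in (\ref{general}). The number $f(u)$ counts the fixed points of a permutation of 2-power order on the classes of $F$, so it is odd. By Brauer's permutation lemma it is also the number of irreducible characters $\theta$ of $F$ with $\theta^u=\bar\theta$. Since $k(F)$ is odd and $F\ne1$, the group $F$ is not cyclic. So $\Hom(F,\{\pm1\})$ has a $U$-invariant subgroup of order 4, and some subgroup $T$ of index 2 in $U$ acts trivially on it. Hence $f\ge5$ on $T$, and $f\ge3$ everywhere. By (\ref{general}) and (\ref{mass}),
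$$r(P)\ge5\cdot17+3\cdot8=109 .$$

Equality holds for $P=F\rtimes U$, where $F$ is dihedral of order 8 and $U$ acts through $U/T$ by a non-inner involution. Indeed, $F$ has five classes, all of them real, and the involution fixes three.
\end{proof}

\section{Groups of class two}

In this section we prove Theorem E. We use Higman's description of groups of class two \cite{Hi}, and count orbits in a manner similar to \cite{HM}. For $n=d+m$ put
$$\gamma(d)=m\binom{d+1}2-d^2-m^2,\qquad\gamma_0=\frac{2n^3}{27}-\frac{4n^2}9 .$$
If $d=2n/3+x$, then
\begin{equation}\label{gamma}
\gamma(d)=\gamma_0-\frac n2\,x\Big(x+\frac53\Big)-\frac{5x^2+x^3}2 .
\end{equation}

Let $\mathcal Q$ be the space of quadratic forms on $\F_2^d$. The central extensions of $\F_2^d$ by $\F_2^m$ are classified by $\mathcal Q\otimes\F_2^m$, on which $\GL_d(2)\times\GL_m(2)$ acts.

\begin{Lemma}\label{burnside}
If $n/4\le m\le n/3$, then this action has $O(2^{\gamma(d)})$ orbits.
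\end{Lemma}

\begin{proof}
For an invertible linear map $g$, let $s(g)$ be the least rank of $g-\alpha$ with $\alpha\in\overline{\F}_2$. If $h$ acts on a space of dimension $k$, then putting $h$ in triangular form shows that $s(g\otimes h)\ge k\,s(g)$ (compare \cite[Lemma 3.7]{LS}).

We claim that, on a space $V$ of dimension $d\ge4$ over $\overline{\F}_2$,
\begin{equation}\label{wedge}
s(\Lambda^2g)\ge s(g)(d-4)/8 .
\end{equation}
Take a maximal family such that $v_1,gv_1,\dots,v_t,gv_t$ are independent, and let $V_0$ be their span. On a complement of $V_0$, the map $g$ is scalar modulo $V_0$. Hence $s(g)\le4t$. Discard some of the $v_i$, so that $t=\lceil s(g)/4\rceil$. Choose functionals $\phi_i$ with $\phi_i(v_j)=\delta_{ij}$ and $\phi_i(gv_j)=0$. Let $V_1$ be the common kernel of all the $\phi_i$ and $\phi_ig$. For $y_1,\dots,y_t\in V_1$, the contraction of $(\Lambda^2g-\alpha)\sum_iv_i\wedge y_i$ with $\phi_j$ is $-\alpha y_j$. So for $\alpha\ne0$ the rank of $\Lambda^2g-\alpha$ is at least $t(d-2t)$. This gives (\ref{wedge}).

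The space of alternating forms is a quotient of $\mathcal Q$. Hence there is an absolute constant $\varepsilon>0$ such that, for large $n$, the fixed space of $(g,h)\in\GL_d(2)\times\GL_m(2)$ has codimension at least $\varepsilon n^2\max(s(g),s(h))$.

At most $2^{2sd}$ elements $g\in\GL_d(2)$ have $s(g)\le s$. This is trivial if $s\ge d/2$. If $s<d/2$, the relevant eigenvalue lies in $\F_2$, so $\rk(g-1)\le s$. Thus at most $2^{2sn}$ pairs have $\max(s(g),s(h))\le s$. By the orbit counting lemma, the number of orbits is at most
$$\frac{2^{m\binom{d+1}2}}{|\GL_d(2)|\,|\GL_m(2)|}\sum_{s\ge0}2^{2sn-\varepsilon n^2s}=O(2^{\gamma(d)}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem E]
Choose $d$ so that $x\in\{-1,-2/3,-1/3\}$ in (\ref{gamma}). For large $n$, at least a quarter of the tensors in $\mathcal Q\otimes\F_2^m$ have rank $m$. For these, $\F_2^m$ is the Frattini subgroup of the extension, so distinct orbits give non-isomorphic groups. Hence the number of groups of order $2^n$ and class at most two is at least
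$$2^{\gamma(d)-2}\ge2^{\gamma_0+2n/9-O(1)}.$$
It suffices to show that $O(2^{\gamma_0})$ of them have odd class number.

Let $G$ be such a group. Its centre acts on the conjugacy classes by multiplication and must fix one, so $Z(G)=G'$. Put $A=G/G'$ and $B=G'$. Then $A$ and $B$ have the same exponent, and $B$ is a quotient of $\Lambda^2A$. Let $a_k=\dim 2^{k-1}A/2^kA$, define $b_k$ in the same way, and put $n_k=a_k+b_k$. Then
$$\log_2|H^2(A,B)|=\log_2\big(|\Hom(\Lambda^2A,B)|\,|\Ext(A,B)|\big)=\sum_k\binom{a_k+1}2b_k .$$
The $k$th term is at most $\frac2{27}(n_k+\frac12)^3$, and it vanishes if $n_k=0$.

Suppose that the exponent is at least 4. Then $b_2\ge1$ and $a_2\ge2$, so all $n_k\le n-3$. Hence $\sum_kn_k^3\le(n-3)^3+27$ for large $n$, and
$$\log_2|H^2(A,B)|\le\frac{2n^3}{27}-\frac{5n^2}9+O(n).$$
There are $2^{O(n)}$ pairs $(A,B)$, so this case gives $o(2^{\gamma_0})$ groups.

Now let $A=\F_2^d$ and $B=\F_2^m$. For $\lambda\in B^*$, the number of irreducible characters of $G$ over $\lambda$ is the order of the radical of the alternating form $\lambda([\ ,\ ])$ on $A$. So $k(G)$ is congruent modulo 2 to the number of $\lambda$ for which this form is non-degenerate. In particular $d$ is even, and the Pfaffian of the form has non-zero sum over $B^*$. The Pfaffian is a polynomial of degree at most $d/2$ in $m$ variables over $\F_2$, so this forces $d/2\ge m$. That is, $x\ge0$ in (\ref{gamma}).

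If $m<n/4$, then $m\binom{d+1}2\le\frac9{128}n^3+O(n^2)$, and these groups are negligible because $\frac9{128}<\frac2{27}$. For the other values of $m$, Lemma \ref{burnside} and (\ref{gamma}) give $O(2^{\gamma_0-5nx/6})$ groups. Summing over $x\ge0$ completes the proof.
\end{proof}

\section{Further comments}

The constant $c(r)$ in Theorem A comes from a compactness argument, and we have no explicit bound for it. Corollary D(1) shows that such a bound would also bound the orders of the two-generator 2-groups with $r$ real classes.

Jaikin-Zapirain and Tent also conjecture that the rank of a finite 2-group is bounded in terms of its number of rational irreducible characters \cite[Conjecture 2]{JT}. We have not been able to settle this. The square root function of Section 3 detects all real characters, and it does not separate the rational ones from the rest.

\end{document}
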